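# Sharp product laws for the Euclidean analytic Gevrey weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the product $e^{tD}(e^{-tD}f\cdot e^{-tD}g)$, $D=(-\Delta)^{1/2}$, in dimension $n\ge2$. In contrast with Lemarié-Rieusset's $\ell^1$ version, it satisfies no Hölder inequality. The same is true for every strictly convex norm on frequency space. We also find, for all $1\le p\le\infty$, the exact regularity at which it is bounded on $B^s_{p,1}$. At $s=n/p$ it is bounded if and only if $p\le n+2$.

## 1. Introduction

Let $\Phi$ be a norm on $\mathbb R^n$ and let $t>0$. We consider the bilinear operator

$$
B_t^\Phi(f,g)(x)=(2\pi)^{-2n}\iint e^{-t(\Phi(\xi)+\Phi(\eta)-\Phi(\xi+\eta))}\hat f(\xi)\hat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
$$

For the Euclidean norm we drop $\Phi$, so that

$$
B_t(f,g)=e^{tD}\big(e^{-tD}f\cdot e^{-tD}g\big),\qquad D=(-\Delta)^{1/2}.
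$$

This is what a quadratic nonlinearity becomes after conjugation by an analytic weight. Bounding it is the main step in the Gevrey norm approach to spatial analyticity.

Three lines of earlier work are closest to ours.

1. Foias and Temam [5] introduced the method in $L^2$-based spaces. There it suffices that the symbol is at most one, and $B_t$ is bounded on $H^s$ for $s>n/2$; see also [4].

2. Lemarié-Rieusset [7] used the norm $\Phi(\xi)=\sum_j|\xi_j|$, for which the operator decomposes into one-dimensional singular integrals. This gives
$$
\|B^\Phi_t(f,g)\|_r\le C\|f\|_p\|g\|_q,\qquad \frac1r=\frac1p+\frac1q, \tag{1.1}
$$
for $1<p,q,r<\infty$. The $L^p$ theories of Bae, Biswas and Tadmor [1] and of Charve, Danchin and Xu [3] rely on this choice of norm.

3. Biswas, Martinez and Silva [2] proved frequency-localized $L^p$ estimates for the Euclidean weights $e^{tD^\gamma}$, $\gamma<1$. These weights do not give analyticity.

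The remaining case is the Euclidean analytic weight in $L^p$. Its phase $|\xi|+|\eta|-|\xi+\eta|$ vanishes whenever $\xi$ and $\eta$ point in the same direction. To our knowledge it has not been decided whether (1.1), or the usual Besov product law, holds in this case, although we know of no formal conjecture in print. We answer both questions.

**Theorem 1.1.** *Let $n\ge2$, and let $\Phi$ be a norm whose gradient, where it exists, takes uncountably many values. Then (1.1) fails for every $t>0$ and all $0<p,q\le\infty$.*

The hypothesis holds for the Euclidean norm. It also holds for any strictly convex norm, since a norm is differentiable almost everywhere and strict convexity gives different gradients on different rays.

With some regularity, boundedness is restored. Put

$$
\rho_p=\max\Big\{\frac{n+1}{2p},\ \frac12+\frac{n-2}{2p}\Big\}.
$$

The first expression is the larger one for $p<3$.

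**Theorem 1.2.** *Let $n\ge2$, $1\le p\le\infty$ and $s\in\mathbb R$. Consider the estimate*

$$
\|B_t(f,g)\|_{B^s_{p,1}}\le C\|f\|_{B^s_{p,1}}\|g\|_{B^s_{p,1}}. \tag{1.2}
$$

1. *For fixed $t>0$, it holds if and only if $s\ge\rho_p$.*
2. *It holds uniformly for $0<t\le1$ if and only if $s\ge\max\{\rho_p,n/p\}$.*

*In particular, at $s=n/p$ it holds, in either sense, exactly when $p\le n+2$.*

The proof gives the same thresholds for $B^s_{p,q}$. For $q>1$ we do not decide the case of equality.

Since all norms on $\mathbb R^n$ are equivalent, these results do not affect conclusions in which the radius of analyticity matters only up to a constant. They matter when one wants to keep the exact smoothing of the linear flow, as the following example shows.

**Corollary 1.3.** *Let $n\ge2$ and $X=B^{n/p}_{p,1}$. Let $u$ be the bounded mild solution of $\partial_tu+Du=u^2$ with complex-valued data $u_0\in X$. There is $\epsilon_0>0$ with the following properties.*

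1. *If $1\le p\le n+2$ and $\|u_0\|_X\le\epsilon_0$, then $\|e^{tD}u(t)\|_X\le2\|u_0\|_X$ for $0\le t\le1$.*
2. *If $n+2<p\le\infty$, then $\sup_{\|u_0\|_X\le\epsilon}\|e^{tD}u(t)\|_X=\infty$ for all $0<\epsilon\le\epsilon_0$ and $0<t\le1$.*

Theorem 1.1 is proved by extracting a directional maximal operator from (1.1). To show that this operator is unbounded we adapt Karagulyan's tree construction for directional Hilbert transforms [6]. Theorem 1.2 uses the parabolic frequency scaling of Seeger, Sogge and Stein [9] and the classical description of exponential weights by imaginary translations.

Section 2 contains the estimates for the phase. Sections 3 and 4 treat Lebesgue spaces, and Sections 5 and 6 treat Besov spaces.

## 2. Notation and preliminaries

We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Implied constants never depend on frequency parameters. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\xi^\circ=\xi/|\xi|$. The spectrum of a function is the support of its Fourier transform.

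For a symbol $a$ let $\|a\|_A=\|\mathcal F^{-1}a\|_1$. This norm is invariant under invertible linear changes of variables. It is controlled by the $L^1$ norms of finitely many derivatives of $a$.

We often use Bernstein's inequality: if the spectrum of $f$ lies in a rectangular box of volume $V$, then $\|f\|_\infty\lesssim V^{1/p}\|f\|_p$.

Fix a radial $\phi_0\in C_c^\infty$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\phi(\xi)=\phi_0(\xi)-\phi_0(2\xi)$. The letters $N,M$ denote numbers in $\{1,2,4,\dots\}$. Let $P_{\le R}$ have symbol $\phi_0(\xi/R)$, let $P_1=P_{\le1}$, and for $N\ge2$ let $P_N$ have symbol $\phi(\xi/N)$. Then

$$
\|f\|_{B^s_{p,q}}=\big\|(N^s\|P_Nf\|_p)_N\big\|_{\ell^q}.
$$

**Lemma 2.1.** *For $R>0$ and $M\ge2$,*

$$
\|e^{|\xi|}\phi_0(\xi/R)\|_A\lesssim(1+R)^Ce^{2R},\qquad
\|e^{-|\xi|}\phi(\xi/M)\|_A\lesssim M^Ce^{-M/2}.
$$

*Proof.* The second bound follows by rescaling and differentiating. For the first, write $e^{|\xi|}=2\cosh|\xi|-e^{-|\xi|}$. The function $\cosh|\xi|$ is smooth and all its derivatives are $O(e^{|\xi|})$, so the same argument applies to it. Finally, $\|e^{-|\xi|}\|_A=1$. ∎

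Thus $B_t(f,g)$ is defined for all $f,g\in L^p$, $1\le p\le\infty$, with compact spectrum. Such functions are dense in $B^s_{p,1}$, and (1.2) is first understood for them. The Besov norm of $e^{tD}u$ is defined block by block and may be infinite.

From now on write

$$
\zeta=\xi+\eta,\qquad \sigma=|\xi|+|\eta|-|\zeta|,\qquad B=B_1 .
$$

For $2\le N\le M$ set

$$
m(\xi,\eta)=\phi(\xi/N)\,\phi(\eta/M)\,\big(1-\phi_0(8\zeta/M)\big)\,e^{-\sigma}. \tag{2.1}
$$

On its support $\Omega$ we have $|\xi|\sim N$ and $|\eta|\sim|\zeta|\sim M$. For $v\ne0$ define the symmetric matrix $L_v$ by

$$
L_vu=N^{1/2}u+(N-N^{1/2})(u\cdot v^\circ)v^\circ .
$$

Its determinant is $N^{(n+1)/2}$.

**Lemma 2.2.** *Let $w$ denote either $\eta$ or $\zeta$. The following hold uniformly in $2\le N\le M$.*

1. *On $\Omega$, $\sigma\gtrsim N|\xi^\circ-w^\circ|^2$.*
2. *With $a=N^{-1/2}$ and $b=N^{1/2}/M$,*
$$|\partial_\xi^\alpha\partial_\eta^\beta m|\lesssim_{\alpha,\beta}a^{|\alpha|}b^{|\beta|}e^{-\sigma/2}\mathbf 1_\Omega .$$
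3. *In the variables $(u,v)$ given by $w=Mv$ and $\xi=L_vu$, the function $m$ is supported in $1/8\le|v|\le4$, and each of its derivatives is $O(e^{-c|u|^2})$.*
4. *For every unit vector $\omega$, $\|\phi(\xi/N)e^{\omega\cdot\xi-|\xi|}\|_A\lesssim1$.*

*Proof.* (1) This follows from the identity

$$
2\sigma=|\xi|\,|\xi^\circ-\zeta^\circ|^2+|\eta|\,|\eta^\circ-\zeta^\circ|^2 .
$$

(2) Call a function *regular* if it and each of its derivatives in $(\xi/N,\eta/M)$ are uniformly bounded. Since $N\le M$, we may equally use the variables $(\xi/N,\zeta/M)$. The formula

$$
\frac\sigma N=\frac{|\xi|}N-\frac{\xi}{N}\cdot\frac{\eta+\zeta}{|\eta|+|\zeta|}
$$

shows that $\sigma/N$ is regular on a neighbourhood of $\Omega$ of fixed size in the rescaled variables. Hence, for $|\alpha|+|\beta|\ge2$,

$$
|\partial_\xi^\alpha\partial_\eta^\beta\sigma|\lesssim N^{1-|\alpha|}M^{-|\beta|}\le a^{|\alpha|}b^{|\beta|}.
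$$

By Taylor's formula, a nonnegative function $h$ with bounded $C^2$ norm on a ball of fixed radius satisfies $|\nabla h|\lesssim\sqrt h$ at the centre. Taking $h=\sigma/N$ gives

$$
|\nabla_\xi\sigma|\lesssim a\sqrt\sigma,\qquad |\nabla_\eta\sigma|\lesssim b\sqrt\sigma .
$$

The cutoffs in (2.1) are regular, and $N^{-1}\le a$, $M^{-1}\le b$. The chain rule now gives (2).

(3) Let $u^\perp$ be the component of $u$ orthogonal to $v$. On $\Omega$ we have $|u\cdot v^\circ|\le2$, and $|u^\perp|^2\lesssim\sigma$ by (1). Thus $\langle u\rangle^2\lesssim1+\sigma$. Each $(u,v)$-derivative of a regular function is $O(\langle u\rangle^C)$. It therefore suffices to show that each $(u,v)$-derivative of $\sigma$ is $O((1+\sigma)^C)$.

Fix a small $c>0$. Where $\sigma\ge cN$, the claim follows from the regularity of $\sigma/N$.

Where $\sigma<cN$, part (1) gives $\xi\cdot w^\circ>0$. Put $d=|\eta|+|\zeta|\pm|\xi|$, with the plus sign if $w=\eta$ and the minus sign if $w=\zeta$. Then $d\ge2|\eta|-\sigma\gtrsim M$. Direct expansion gives $\sigma d=2|w|(|\xi|-\xi\cdot w^\circ)$, so

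$$
\sigma=|u^\perp|^2\,\frac{2N|w|}{(|\xi|+\xi\cdot w^\circ)\,d}.
$$

The fraction is regular in this region, and the claim follows.

(4) Repeat the proof of (3) with $v=\omega$ fixed and with $|\xi|-\omega\cdot\xi=\frac12|\xi|\,|\xi^\circ-\omega|^2$ in place of $\sigma$. Where this function is less than $cN$, it equals $N|u^\perp|^2/(|\xi|+\omega\cdot\xi)$. The symbol is therefore a Schwartz function of $u$, with uniform bounds. ∎

## 3. Bilinear estimates: the Lebesgue case

In this section and the next, $\Phi$ is a general norm. Replacing $\Phi$ by $t\Phi$, we take $t=1$ and write $B^\Phi$. The torus $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ carries normalized measure.

Let $\mathcal Y$ be the set of values of $\nabla\Phi$. It lies in the compact set

$$
K=\{y:\ y\cdot\xi\le\Phi(\xi)\text{ for all }\xi\}.
$$

For $y\in K$ let $S_y$ be the multiplier with symbol $e^{y\cdot\xi-\Phi(\xi)}$. It is a contraction on $L^2(\mathbb T^n)$ and is strongly continuous in $y$.

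Suppose $y=\nabla\Phi(\theta)$, and let $k_R\in\mathbb Z^n$ be a lattice point nearest to $R\theta$. By homogeneity and differentiability at $\theta$,

$$
\Phi(k_R+k)-y\cdot(k_R+k)\to0\quad(R\to\infty)\qquad\text{for each }k\in\mathbb Z^n. \tag{3.1}
$$

Moreover, $y$ is the only $y'\in K$ with $y'\cdot\theta=\Phi(\theta)$. By compactness, for every open set $V\ni y$,

$$
\inf_{y'\in K\setminus V}\big(\Phi(k_R+k)-y'\cdot(k_R+k)\big)\to\infty\qquad\text{for each }k\in\mathbb Z^n. \tag{3.2}
$$

**Lemma 3.1.** *Assume (1.1), and put $r_0=\min\{r,1\}$. There is $C'$ such that, for every finite family $y_1,\dots,y_L\in\mathcal Y$ and every $f\in L^\infty(\mathbb T^n)$,*

$$
\Big\|\max_l|S_{y_l}f|\Big\|_{L^{r_0}(\mathbb T^n)}\le C'\|f\|_\infty .
$$

*Proof.* We first pass to the torus by the standard transference argument. Let $f,g$ be trigonometric polynomials. Take a Schwartz function $\chi$ with compact spectrum and $\chi(0)=1$, and put $\chi_\epsilon=\chi(\epsilon\,\cdot)$. Since the symbol of $B^\Phi$ is continuous,

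$$
B^\Phi(\chi_\epsilon f,\chi_\epsilon g)-\chi_\epsilon^2B^\Phi(f,g)\to0\quad\text{uniformly as }\epsilon\to0 .
$$

By (1.1), the $L^r$ norm of the first term is $\lesssim\epsilon^{-n/r}\|f\|_\infty\|g\|_\infty$. Restrict to a cube of side $\sim1/\epsilon$ on which $|\chi_\epsilon|\ge1/2$, and let $\epsilon\to0$. This gives

$$
\|B^\Phi(f,g)\|_{L^{r_0}(\mathbb T^n)}\le C'\|f\|_\infty\|g\|_\infty. \tag{3.3}
$$

Now partition $\mathbb T^n$ into measurable sets $E_l$ on which the maximum is attained at the index $l$. Let $g_l$ be the Fejér means of $\mathbf 1_{E_l}$, all of the same order. Then $g_l\ge0$ and $\sum_lg_l=1$. Let $k_R^l$ be associated with $y_l$ as above, and set

$$
g=\sum_le^{ik_R^l\cdot x}g_l .
$$

We have $\|g\|_\infty\le1$. By (3.1), as $R\to\infty$,

$$
B^\Phi(f,g)=\sum_le^{ik^l_R\cdot x}g_l\,S_{y_l}f+o(1)\quad\text{uniformly.}
$$

The modulus of this sum differs from $\max_l|S_{y_l}f|$ in $L^1$ by at most $\sum_l\|g_l-\mathbf 1_{E_l}\|_1\|S_{y_l}f\|_\infty$. Apply (3.3), let $R\to\infty$, and then let the order of the Fejér means tend to infinity. This proves the lemma for trigonometric polynomials.

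For general $f\in L^\infty$, use its Fejér means. They are bounded by $\|f\|_\infty$ and converge to $f$ in $L^2$. ∎

## 4. Proof of Theorem 1.1

Since $\mathcal Y$ is uncountable, it has a nonempty subset $\mathcal Z$ without isolated points. One may take the condensation points of $\mathcal Y$ that belong to $\mathcal Y$. Fix a large integer $J$ and put $\epsilon=4^{-J}$.

**Step 1. Construction of a tree.** To each word $\nu$ of length $|\nu|\le J$ in the letters $+,-$ we attach a measurable set $E_\nu\subset\mathbb T^n$ and an open ball $U_\nu\subset\mathbb R^n$ meeting $\mathcal Z$. In each generation the sets partition $\mathbb T^n$ and the balls are disjoint. We also construct functions $F_0,\dots,F_J$.

Start with $E_\emptyset=\mathbb T^n$, any ball $U_\emptyset$ meeting $\mathcal Z$, and $F_0=0$. Suppose that generation $j<J$ and $F_j$ are given, and put

$$
G_j=\{|F_j|\le2\sqrt J\}.
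$$

For $|\nu|=j$ choose distinct points $y^+,y^-\in U_\nu\cap\mathcal Z$. Choose disjoint open balls $V_\nu\ni y^+$ and $U_{\nu-}\ni y^-$ inside $U_\nu$. With $k_R$ associated with $y^+$, define

$$
f_\nu=\mathbf 1_{E_\nu\cap G_j}\,e^{ik_R\cdot x},\qquad
E_{\nu+}=E_\nu\cap\{\cos(k_R\cdot x)>0\},\qquad E_{\nu-}=E_\nu\setminus E_{\nu+}.
$$

For $R$ large enough,

$$
\|S_{y^+}f_\nu-f_\nu\|_2<\epsilon,\qquad \sup_{y\in K\setminus V_\nu}\|S_yf_\nu\|_2<\epsilon, \tag{4.1}
$$

$$
|\langle f_\nu,F_j\rangle|\le\epsilon,\qquad \int_{E_{\nu+}}\operatorname{Re}f_\nu\ge\tfrac14|E_\nu\cap G_j|. \tag{4.2}
$$

Indeed, (4.1) follows from Plancherel's theorem, (3.1), (3.2) and dominated convergence. For (4.2), note that $e^{ik\cdot x}\to0$ and $(\cos k\cdot x)_+\to1/\pi$ weakly in $L^2$ as $|k|\to\infty$.

Fix such an $R$. By strong continuity there is a ball $U_{\nu+}\subset V_\nu$ about $y^+$ such that

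$$
\|S_yf_\nu-f_\nu\|_2<\epsilon\qquad\text{for all }y\in K\cap U_{\nu+}. \tag{4.3}
$$

Finally set $F_{j+1}=F_j+\sum_{|\nu|=j}f_\nu$.

**Step 2. Bounds for $F_j$.** Since $|F_{j+1}-F_j|=\mathbf 1_{G_j}$, induction gives

$$
\|F_J\|_\infty\le2\sqrt J+1. \tag{4.4}
$$

By (4.2),

$$
\|F_{j+1}\|_2^2\le\|F_j\|_2^2+1+2^{j+1}\epsilon\le\|F_j\|_2^2+2 .
$$

Hence $\|F_j\|_2^2\le2J$, and Chebyshev's inequality gives $|G_j|\ge1/2$.

Let $h=\sum_{|\nu|<J}\mathbf 1_{E_{\nu+}}f_\nu$. Then $0\le\operatorname{Re}h\le J$, and $\int\operatorname{Re}h\ge J/8$ by (4.2). Therefore

$$
|\{\operatorname{Re}h\ge J/16\}|\ge1/16. \tag{4.5}
$$

**Step 3. The maximal function.** For each word $\ell$ of length $J$ pick $y_\ell\in U_\ell\cap\mathcal Z$. If $\ell$ begins with $\nu+$, then $y_\ell\in U_{\nu+}$. Otherwise $y_\ell$ lies in $U_{\nu-}$ or outside $U_\nu$, so $y_\ell\notin V_\nu$. By (4.1) and (4.3),

$$
\Big\|S_{y_\ell}F_J-\sum_{\nu:\ \ell\text{ begins with }\nu+}f_\nu\Big\|_2\le2^J\epsilon .
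$$

Multiplying by $\mathbf 1_{E_\ell}$ and summing over $\ell$ gives

$$
\Big\|\sum_\ell\mathbf 1_{E_\ell}S_{y_\ell}F_J-h\Big\|_2\le1 .
$$

Together with (4.5), this shows that for large $J$ we have $\max_\ell|S_{y_\ell}F_J|\ge J/32$ on a set of measure at least $1/32$. If (1.1) held, Lemma 3.1 and (4.4) would give $J\lesssim\sqrt J$, a contradiction. ∎

## 5. Bilinear estimates: the Besov case

We return to the Euclidean norm on $\mathbb R^n$. For $2\le N\le M$ let $T$ be the bilinear operator with symbol (2.1). It has a Schwartz kernel $\mathcal K$:

$$
T(f,g)(x)=\iint\mathcal K(y,z)f(x-y)g(x-z)\,dy\,dz .
$$

**Lemma 5.1.** *Uniformly in $2\le N\le M$,*

$$\|T(f,g)\|_2\lesssim\|f\|_\infty\|g\|_2, \tag{5.1}$$

$$\|T(f,g)\|_\infty\lesssim N^{1/2}\|f\|_\infty\|g\|_\infty, \tag{5.2}$$

$$\|T(f,g)\|_\infty\lesssim N^{(n+1)/2}\|f\|_1\|g\|_\infty, \tag{5.3}$$

$$\|T(f,g)\|_1\lesssim N^{(n+1)/2}\|f\|_1\|g\|_1. \tag{5.4}$$

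*Proof.* *Estimate (5.1).* By approximation we may take $f,g$ to be Schwartz functions. For $|\omega|=1$ let $S_\omega$ have symbol $e^{\omega\cdot\xi-|\xi|}$. Comparing symbols gives

$$
S_\omega B(f,g)=S_\omega f\cdot S_\omega g .
$$

Also,

$$
\int_{S^{n-1}}e^{2(\omega\cdot\xi-|\xi|)}\,d\omega\sim\langle\xi\rangle^{-(n-1)/2}.
$$

The spectrum of $B(P_Nf,P_Mg)$ lies in $|\zeta|\le4M$. By Plancherel's theorem and Lemma 2.2(4),

$$
\|T(f,g)\|_2^2\lesssim M^{\frac{n-1}2}\int_{S^{n-1}}\|S_\omega P_Nf\|_\infty^2\|S_\omega P_Mg\|_2^2\,d\omega\lesssim\|f\|_\infty^2\|g\|_2^2 .
$$

*Estimate (5.2).* By translation invariance it suffices to estimate $T(f,g)(0)$. With $a,b$ as in Lemma 2.2, write $f=\langle y/a\rangle^{2n}F$ and $g=\langle z/b\rangle^{2n}G$. Moving the weights onto the kernel replaces $m$ by

$$
m^\sharp=(1-a^{-2}\Delta_\xi)^n(1-b^{-2}\Delta_\eta)^nm .
$$

By Lemma 2.2(1) and (2), $|m^\sharp|\lesssim e^{-cN|\xi^\circ-\eta^\circ|^2}\mathbf 1_\Omega$. Thus

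$$
\sup_\eta\int|m^\sharp|\,d\xi\lesssim N^{\frac{n+1}2},\qquad
\sup_\xi\int|m^\sharp|\,d\eta\lesssim M^nN^{-\frac{n-1}2}.
$$

Schur's test gives

$$
|T(f,g)(0)|\lesssim M^{n/2}N^{1/2}\|F\|_2\|G\|_2\lesssim N^{1/2}(Mab)^{n/2}\|f\|_\infty\|g\|_\infty .
$$

Since $Mab=1$, this is (5.2).

*Estimates (5.3) and (5.4).* These follow, respectively, from

$$
\sup_y\int|\mathcal K(y,z)|\,dz\lesssim N^{\frac{n+1}2},\qquad
\sup_y\int|\mathcal K(y+z,z)|\,dz\lesssim N^{\frac{n+1}2}.
$$

Take $w=\eta$ in the first case and $w=\zeta$ in the second, and regard $m$ as a function of $(\xi,w)$. In both cases we must bound the $A$-norm of

$$
w\mapsto\int m\,e^{iy\cdot\xi}\,d\xi .
$$

By Lemma 2.2(3), its value at $w=Mv$ is $N^{(n+1)/2}H(L_vy,v)$. Here $H$ has uniformly bounded Schwartz seminorms and is supported in $1/8\le|v|\le4$.

Choose coordinates with $y=|y|e_1$, and write $v=(v_1,v')$. Put $\mu=N|y|$ and $\tau=(1+\mu)v_1$. Then

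$$
L_vy=N^{1/2}y+(1-N^{-1/2})\frac{\mu\,\tau}{1+\mu}\,\frac{v}{|v|^2}.
$$

Every derivative of positive order of this vector in $(\tau,v')$ is $O(\langle\tau\rangle)$. Moreover,

$$
|L_vy|\ge|L_vy\cdot v^\circ|=\mu|v_1|/|v|,
$$

so $\langle\tau\rangle\lesssim\langle L_vy\rangle$. Hence every $(\tau,v')$-derivative of $H(L_vy,v)$ is $O(\langle\tau\rangle^{-2})$ and is supported in $|v'|\le4$. Its $A$-norm is therefore bounded uniformly in $y$. ∎

**Lemma 5.2.** *Let $1\le p\le\infty$. Then*

$$
\|B(P_Nf,P_Mg)\|_p\lesssim N^{\rho_p}\|f\|_p\|g\|_p\qquad(2\le N\le M), \tag{5.5}
$$

$$
\|B(P_1f,P_Mg)\|_p\lesssim\|P_{\le2}f\|_\infty\|g\|_p\qquad(M\ge1). \tag{5.6}
$$

*Proof.* The case $N=M=1$ follows from Lemma 2.1, so let $M\ge2$. For low output frequencies we estimate the exponential factors separately, as in [8, Remark 5.2]. Lemma 2.1 gives

$$
\|P_{\le M/8}B(P_Nf,P_Mg)\|_p\lesssim M^Ce^{-M/4}\|P_Nf\|_\infty\|g\|_p .
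$$

By Bernstein's inequality this is sufficient for both (5.5) and (5.6).

If $N\ge2$, the remaining part is $T(f,g)$. Bilinear Riesz–Thorin interpolation between (5.1) and (5.3), with weights $2/3$ and $1/3$, gives

$$
\|T(f,g)\|_3\lesssim N^{(n+1)/6}\|f\|_3\|g\|_3 .
$$

Interpolating this with (5.4) gives the exponent $\frac{n+1}{2p}$ for $1\le p\le3$. Interpolating it with (5.2) gives, for $3\le p\le\infty$, the exponent

$$
\frac3p\cdot\frac{n+1}6+\Big(1-\frac3p\Big)\frac12=\frac12+\frac{n-2}{2p}.
$$

If $N=1$, the remaining part is a bilinear multiplier applied to $(e^{-D}P_{\le2}f,g)$, with symbol

$$
\phi_0(\xi)\phi(\eta/M)\big(1-\phi_0(8\zeta/M)\big)\exp\frac{\xi\cdot(\eta+\zeta)}{|\eta|+|\zeta|}.
$$

This is a uniformly smooth, compactly supported function of $(\xi,\eta/M)$. Its kernel therefore has bounded $L^1$ norm, which proves (5.6). ∎

The next lemma gives the matching lower bounds. For a bounded smooth function $F$ on $[0,\infty)$, let $Q_F$ be the bilinear operator with symbol $F(\sigma)$.

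**Lemma 5.3.** *Let $F(0)\ne F(1)$ and $1\le p,q\le\infty$. If*

$$
\|Q_F(f,f)\|_{B^s_{p,q}}\lesssim\|f\|_{B^s_{p,q}}^2
$$

*for all Schwartz functions $f$ with compact spectrum, then $s\ge\rho_p$.*

*Proof.* Let $\kappa\ge0$ be a smooth radial bump with small support and integral $(2\pi)^n$. Define $\psi$ by

$$
\hat\psi(u)=\kappa(u-e_1-e_2)-\kappa(u-e_1+e_2).
$$

Then $\psi$ is odd in its second variable. For large $N$ put $f_0(x)=\psi(Nx_1,N^{1/2}x')$, where $x=(x_1,x')$.

Write $\xi=(Nu_1,N^{1/2}u')$ and $\eta=(Nv_1,N^{1/2}v')$. As $N\to\infty$, uniformly for $u,v\in\operatorname{supp}\hat\psi$,

$$
\sigma\to\sigma_\infty(u,v)=\frac{|u'|^2}{2u_1}+\frac{|v'|^2}{2v_1}-\frac{|u'+v'|^2}{2(u_1+v_1)}.
$$

For $u,v\in\{e_1\pm e_2\}$, this limit is $0$ if $u=v$ and $1$ otherwise. Hence $Q_F(f_0,f_0)(0)$ has a limit, which is close to $2(F(0)-F(1))$ when the support of $\kappa$ is small. Fix $\kappa$ so that

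$$
|Q_F(f_0,f_0)(0)|\gtrsim1\qquad\text{for large }N. \tag{5.7}
$$

*One direction.* Both $f_0$ and $Q_F(f_0,f_0)$ have spectrum in $|\xi|\sim N$ and in a box of volume $\sim N^{(n+1)/2}$. We have $\|f_0\|_p\sim N^{-(n+1)/(2p)}$. By (5.7) and Bernstein's inequality, the assumed estimate gives

$$
N^{s-\frac{n+1}{2p}}\lesssim N^{2s-\frac{n+1}p}.
$$

Thus $s\ge\frac{n+1}{2p}$.

*A planar family of directions.* For $1\le j\le N^{1/2}$ let $f_j$ be $f_0$ rotated through the angle $jN^{-1/2}$ in the $(x_1,x_2)$-plane. We claim that

$$
\sum_j|f_j(x)|\lesssim1. \tag{5.8}
$$

By oddness, $|\psi(y)|\lesssim|y_2|\langle y\rangle^{-4}$. Write $(x_1,x_2)=N^{-1/2}\lambda(\cos\alpha,\sin\alpha)$ with $\lambda\ge0$. Then

$$
|f_j(x)|\lesssim\lambda\langle\lambda\rangle^{-2}\big\langle\lambda N^{1/2}\cos(\alpha-jN^{-1/2})\big\rangle^{-2}.
$$

The quantity $N^{1/2}|\cos(\alpha-jN^{-1/2})|$ is comparable to the distance from $j$ to $N^{1/2}(\alpha+\frac\pi2+\pi\mathbb Z)$. For $\lambda>0$, the sum over $j$ of the last factor is therefore $O(1+1/\lambda)$. For $\lambda=0$ every term vanishes. This proves (5.8).

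Let $f=\sum_j\varepsilon_jf_j$ with independent uniform signs $\varepsilon_j$. For every choice of signs, $\|f\|_\infty\lesssim1$ and $\|f\|_1\lesssim N^{-n/2}$. Hence

$$
\|f\|_{B^s_{p,q}}\lesssim N^{s-\frac n{2p}}.
$$

Now consider

$$
U=\mathbb E\,Q_F(f,f)=\sum_jQ_F(f_j,f_j).
$$

By rotation invariance all the summands have the same value at the origin, so $|U(0)|\gtrsim N^{1/2}$. The spectrum of $U$ lies in $|\zeta|\sim N$. It also lies in a box with two sides of length $\sim N$ and $n-2$ sides of length $\sim N^{1/2}$. Bernstein's inequality and the assumed estimate give

$$
N^{s+\frac12-\frac{n+2}{2p}}\lesssim\|U\|_{B^s_{p,q}}\lesssim N^{2s-\frac np}.
$$

Thus $s\ge\frac12+\frac{n-2}{2p}$. ∎

## 6. Proof of Theorem 1.2 and Corollary 1.3

**Step 1. Rescaled block estimates.** Let $f$ have spectrum in $|\xi|\le\Lambda$, and suppose that $P_Mg\neq0$ for only a bounded number of $M$. Then

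$$
\|B(f,g)\|_p\lesssim c(\Lambda)\|f\|_p\|g\|_p,\qquad
c(\Lambda)=\begin{cases}\Lambda^{n/p},&\Lambda\le1,\\ \Lambda^{\rho_p},&\Lambda\ge1.\end{cases} \tag{6.1}
$$

Indeed, by (5.6) and Bernstein's inequality, the block $P_1f$ contributes a factor $\lesssim\min\{1,\Lambda\}^{n/p}$. By Lemma 5.2 and the symmetry of $B$, each block with $2\le N\le2\Lambda$ contributes a factor $\lesssim N^{\rho_p}$. These sum geometrically because $\rho_p>0$.

We have $B_t(f,g)(tx)=B(f(t\,\cdot),g(t\,\cdot))(x)$. For $0<t\le1$ and $N\le M$, (6.1) therefore gives

$$
\|B_t(P_Nf,P_Mg)\|_p\lesssim N^{n/p}\max\{1,tN\}^{\rho_p-n/p}\,\|P_Nf\|_p\|P_Mg\|_p .
$$

The coefficient is at most $N^{s_0}$, where $s_0=\rho_p$ if $t=1$, and $s_0=\max\{\rho_p,n/p\}$ if $t$ ranges over $(0,1]$.

**Step 2. Sufficiency.** Write $B_t(f,g)=\sum_Mu_M$, where $u_M$ collects the pairs of blocks whose larger index is $M$. Its spectrum lies in $|\zeta|\le4M$, and Step 1 gives

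$$
\|u_M\|_p\lesssim\|f\|_{B^{s_0}_{p,1}}\|P_Mg\|_p+\|g\|_{B^{s_0}_{p,1}}\|P_Mf\|_p .
$$

Also,

$$
N^s\|P_NB_t(f,g)\|_p\lesssim\sum_{M\ge N/8}(N/M)^sM^s\|u_M\|_p .
$$

For $s>0$ and $1\le q\le\infty$, Young's inequality for sequences yields

$$
\|B_t(f,g)\|_{B^s_{p,q}}\lesssim\|f\|_{B^{s_0}_{p,1}}\|g\|_{B^s_{p,q}}+\|f\|_{B^s_{p,q}}\|g\|_{B^{s_0}_{p,1}}.
$$

This proves (1.2) for $s\ge s_0$, and its analogue in $B^s_{p,q}$ for $s>s_0$. Any fixed $t>0$ reduces to $t=1$ by a dilation.

**Step 3. Necessity.** Lemma 5.3 with $F(\sigma)=e^{-t\sigma}$ shows that (1.2) forces $s\ge\rho_p$.

Suppose that (1.2) holds uniformly for $0<t\le1$. Take $f=g=\psi(N\,\cdot)$, with $\psi$ as in that lemma. As $t\to0$, $B_t(f,f)\to f^2$ in the Schwartz topology. Both $f$ and $f^2$ have spectrum in $|\xi|\sim N$, so $N^{s-n/p}\lesssim N^{2s-2n/p}$. Hence $s\ge n/p$.

Finally, $\rho_p\le n/p$ if and only if $p\le n+2$. Theorem 1.2 is proved.

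**Step 4. The equation for $p\le n+2$.** The operator $D$ is bounded on $L^p$ functions with spectrum in a fixed ball. Thus $t\mapsto B_t(f,g)$ is continuous from $[0,1]$ to $X$ when $f,g$ have compact spectrum. By density and Theorem 1.2(2), the same holds for all $f,g\in X$.

For small $u_0$, the contraction principle gives a solution in $C([0,1];X)$ of

$$
f(t)=u_0+\int_0^tB_\tau(f(\tau),f(\tau))\,d\tau,
$$

with $\|f(t)\|_X\le2\|u_0\|_X$. Since $X\subset L^\infty$, the function $e^{-tD}f(t)$ is the unique bounded mild solution. This proves Corollary 1.3(1).

**Step 5. The equation for $p>n+2$.** For $\epsilon_0$ small, Picard iteration gives the solution on $[0,1]$ whenever $\|u_0\|_X<2\epsilon_0$. It depends holomorphically on $u_0$, with values in $L^\infty$.

Suppose that the supremum in Corollary 1.3(2) equals $C_0<\infty$ for some $t$ and $\epsilon$. Take $u_0=\lambda f$, where $f$ is a Schwartz function with compact spectrum and $\|f\|_X=1$. The coefficient of $\lambda^2$ in $u(t)$ is

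$$
\int_0^te^{-(t-\tau)D}(e^{-\tau D}f)^2\,d\tau=e^{-tD}Q_F(f,f),\qquad F(\sigma)=\int_0^te^{-\tau\sigma}\,d\tau .
$$

Apply Cauchy's formula on $|\lambda|=\epsilon$ to each block $e^{tD}P_Nu(t)$. Taking $L^p$ norms and summing gives

$$
\|Q_F(f,f)\|_X\le C_0\epsilon^{-2}.
$$

Since $F(0)\ne F(1)$ and $n/p<\rho_p$, this contradicts Lemma 5.3. ∎

## References

[1] H. Bae, A. Biswas and E. Tadmor, Analyticity and decay estimates of the Navier–Stokes equations in critical Besov spaces, *Arch. Ration. Mech. Anal.* 205 (2012), 963–991.

[2] A. Biswas, V. Martinez and P. Silva, On Gevrey regularity of the supercritical SQG equation in critical Besov spaces, *J. Funct. Anal.* 269 (2015); arXiv:1312.5755.

[3] F. Charve, R. Danchin and J. Xu, Gevrey analyticity and decay for the compressible Navier–Stokes system with capillarity, arXiv:1805.01764.

[4] A. B. Ferrari and E. S. Titi, Gevrey regularity for nonlinear analytic parabolic equations, *Comm. Partial Differential Equations* 23 (1998), 1–16.

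[5] C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, *J. Funct. Anal.* 87 (1989), 359–369.

[6] G. A. Karagulyan, On unboundedness of maximal operators for directional Hilbert transforms, *Proc. Amer. Math. Soc.* 135 (2007), 3133–3141.

[7] P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.

[8] D. Li, Optimal Gevrey regularity for supercritical quasi-geostrophic equations, arXiv preprint, 2021.

[9] A. Seeger, C. D. Sogge and E. M. Stein, Regularity properties of Fourier integral operators, *Ann. of Math.* 134 (1991), 231–251.
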